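\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Fractional time dynamics of polycrystals]{Fractional time dynamics of polycrystals as a singular limit of the Kobayashi--Warren--Carter system in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sharp interface limit of the fully coupled Kobayashi--Warren--Carter system in any space dimension.
The initial state is a polycrystal with finitely many Lipschitz grains and arbitrary junctions.
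We prove convergence to a system in which the grains rotate and each grain boundary carries a fractional time differential equation.
The convergence lasts, through mergers of grains, as long as an explicit quantity stays below one.
This threshold is sharp: if it is exceeded before the first merger, then some grain splits in every limit.
We also show that the limit is not unique for smooth initial data, because a grain boundary can be created spontaneously.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The Kobayashi--Warren--Carter system \cite{KWC1,KWC2} describes a polycrystal by an orientation $u$ and an order parameter $v$.
It is a weighted $L^2$ gradient flow of
\[
 E^\e(u,v)=\int_\Omega (v^2+\delta)\,d|Du|+\int_\Omega\Bigl(\frac\e2|\nabla v|^2+\frac{a^2}{2\e}(v-1)^2\Bigr)dx,
\]
where $a>0$ and $\e$ is the thickness of a grain boundary.
In the time scale of \cite{GKKOSU} it reads
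\begin{equation} \label{EKWC}
\left\{\begin{aligned}
 \frac1\e v_t&=\e\Delta v-\frac{a^2}{\e}(v-1)-2v|Du|,\\
 (\alpha_w(v)+\delta)u_t&=\dv\Bigl((v^2+\delta)\frac{Du}{|Du|}\Bigr).
\end{aligned}\right.
\end{equation}
Here $\Omega$ is a bounded Lipschitz domain in $\R^n$, $n\ge1$, and we impose the Neumann condition on both unknowns.
A flat torus can be treated in the same way.
The weight $\alpha_w$ is continuous on $[0,1]$ and positive on $(0,1]$, and we put $\sigma=\alpha_w(1)$.
The number $\delta=\delta(\e)\ge0$ tends to zero with $\e$ at an arbitrary rate.
The original model has $\alpha_w(v)=\sigma v^2$ and $\delta=0$.
A solution always means a weak solution satisfying the energy inequality; see Section \ref{S3}.
If $\delta>0$, weak solutions exist and all of them satisfy this inequality.

Giga, Kubo, Kuroda, Okamoto, Sakakibara and Uesaka \cite{GKKOSU} discovered that the limit of \eqref{EKWC} as $\e\downarrow0$ has memory.
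They treated the case where $n=1$ and $u$ is a fixed step of height $b$, so that \eqref{EKWC} reduces to one linear equation.
They proved that the value of $v$ at the step converges to a solution of
\begin{equation} \label{EFR}
 \int_0^t m_a(t-s)\xi'(s)\,ds=-2\bigl((b+a)\xi-a\bigr),\qquad
 m_a(t)=\frac{2e^{-a^2t}}{\sqrt{\pi t}}-2a\operatorname{erfc}(a\sqrt t).
\end{equation}
They also derived formally a limit system for several steps on an interval, under the postulate that $u$ remains piecewise constant.
Whether this postulate holds is the facet-splitting problem \cite{GGK}.
Our aim is to find the limit of the coupled system in every dimension and to decide when the postulate is correct.

Let $\Omega_1,\dots,\Omega_N$ be disjoint Lipschitz domains, the \emph{grains}, with $\bigcup_i\overline{\Omega_i}=\Ob$.
An \emph{interface} is a set $\Gamma_p=\partial\Omega_i\cap\partial\Omega_j\cap\Omega$, $p=\{i,j\}$, with $|\Gamma_p|:=\Hn(\Gamma_p)>0$.
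After removing null sets, the interfaces are disjoint; their union is denoted by $\Gamma$.
Nothing is assumed about junctions.
We consider
\[
 \bar u(x,t)=h_i(t)\quad(x\in\Omega_i),\qquad b_p=|h_i-h_j|,
\]
and assume that $b_p(0)>0$ for all $p$.
An interface is \emph{open} if $b_p>0$ and \emph{closed} if $b_p=0$.
A \emph{cluster} is a maximal union of grains connected through closed interfaces.
The limit system is
\begin{equation} \label{ELIM}
\left\{\begin{aligned}
 &\sigma|\mathcal C|\,h_{\mathcal C}'=\sum_{p=\{i,j\}:\ \Omega_i\subset\mathcal C,\ \Omega_j\not\subset\mathcal C}|\Gamma_p|\,\xi_p^2\,\sgn(h_j-h_i),\\
 &\xi_p\ \text{solves \eqref{EFR} with}\ b=b_p(t),\qquad \xi_p(0)=\frac{a}{a+b_p(0)},
\end{aligned}\right.
\end{equation}
where $h_{\mathcal C}$ is the value of $\bar u$ on the cluster $\mathcal C$.
Thus two adjacent clusters merge for good when their values meet.

We orient an open interface from the lower to the higher value of $\bar u$, and a closed one arbitrarily.
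Let $[g]$ denote the jump of $g\in BV(\Omega)$ in this direction, and set
\begin{align*}
 \ell_t(g)&=\sigma\int_\Omega\bar u_t\,g\,dx+\sum_{p\ \mathrm{open}}\int_{\Gamma_p}\xi_p^2[g]\,d\Hn,\\
 X_t(g)&=|Dg|(\Omega\setminus\Gamma)+\sum_{p\ \mathrm{closed}}\int_{\Gamma_p}\xi_p^2\,|[g]|\,d\Hn .
\end{align*}
Let $S(t)$ be the least constant such that
\begin{equation} \label{ES}
 |\ell_t(g)|\le S(t)X_t(g)\quad\text{for all}\quad g\in BV(\Omega).
\end{equation}

\begin{lemma}[Limit system] \label{LLIM}
The system \eqref{ELIM} has a unique global locally Lipschitz solution.
It has finitely many merging times $T_1<T_2<\cdots$.
The function $S$ is finite and right continuous.
\end{lemma}

Integration by parts gives a convenient bound for $S$.
Suppose that $\dv\bar z=\sigma\bar u_t$ in $\Omega$, that $\bar z\cdot\nu=0$ on $\partial\Omega$, and that $\bar z\cdot\nu=\xi_p^2$ on open interfaces.
Then
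\begin{equation} \label{ECAL}
 S(t)\le\max\Bigl\{\|\bar z\|_\infty,\ \max_{p\ \mathrm{closed}}\xi_p^{-2}\|\bar z\cdot\nu\|_{L^\infty(\Gamma_p)}\Bigr\}.
\end{equation}

We call initial data $(u_0^\e,v_0^\e)\in BV(\Omega)\times H^1(\Omega)$ \emph{well-prepared} if $0\le v_0^\e\le1$, $|u_0^\e|\le M$ for some constant $M$, and
\begin{equation} \label{EWP}
 u_0^\e\to\bar u(\cdot,0)\ \text{in}\ L^1(\Omega),\qquad
 E^\e(u_0^\e,v_0^\e)\to\sum_p|\Gamma_p|K(b_p(0)),\quad K(b)=\frac{ab}{a+b}.
\end{equation}
The last sum is the value of the $\Gamma$-limit of $E^\e$ \cite{ABS}, so \eqref{EWP} only asks for a recovery sequence.
An example is $u_0^\e=\bar u(\cdot,0)$, $v_0^\e=1-\max_p(1-\xi_p(0))e^{-a\operatorname{dist}(x,\Gamma_p)/\e}$.

\begin{thm}[Convergence] \label{TMAIN}
Let $(u^\e,v^\e)$ be any solutions of \eqref{EKWC} with well-prepared initial data.
Assume that $S(t)<1$ for $0\le t<T$, where $T<\infty$.
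Then
\[
 u^\e\to\bar u,\quad v^\e\to1\quad\text{in}\quad C([0,T];L^2(\Omega)).
\]
Moreover, for every $f\in C[0,1]$,
\begin{equation} \label{EXI}
 f(v^\e)\bigl((v^\e)^2+\delta\bigr)|Du^\e|\,dt\rightharpoonup\sum_p f(\xi_p)\,\xi_p^2\,b_p\,\Hn\res\Gamma_p\,dt
\end{equation}
as measures on $\Ob\times[0,T]$.
\end{thm}

Formula \eqref{EXI} says that the value of $v^\e$ on each grain boundary converges to the solution of the fractional equation.
Since $\ell_0$ is linear in the numbers $\xi_p(0)^2$, every partition satisfies $S(0)<1$ when the misorientations $b_p(0)$ are large.
The threshold one cannot be increased.

\begin{thm}[Facet splitting] \label{TSPLIT}
Let $(u^\e,v^\e)$ be solutions with well-prepared initial data, and let $T<T_1$.
The family $\{u^\e\}$ has limit points in $C([0,T];L^2(\Omega))$ as $\e\to0$.
If a limit point $u$ is constant on each grain at each time, then $u=\bar u$ and $S\le1$ on $[0,T)$.
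Consequently, if $S(t)>1$ for some $t<T$, then in every limit some grain splits, that is, $u$ ceases to be constant on it.
\end{thm}

\begin{cor} \label{CEX}
\textup{(i)} Let $\Omega=(-1,1)^n$ and $\bar u(x,0)=\frac{b_0}2\sgn(x_1\cdots x_n)$.
Then $S(t)=\sqrt n\,\xi(t)^2$ for $t<T_1$.
If $b_0>(n^{1/4}-1)a$, convergence holds at least until $\xi^2$ reaches $n^{-1/2}$.
If $0<b_0<(n^{1/4}-1)a$, some grain splits immediately.

\textup{(ii)} If $\Omega$ is a ball and the grains are a concentric ball and its complement, convergence holds for all $T$.
\end{cor}

It is natural to ask for a limit equation for more general initial data.
For smooth data the obvious candidate is the total variation flow.
However, such data do not determine the limit.

\begin{thm}[Creation of a grain boundary] \label{TNUC}
Let $\Omega=(-1,1)$, $\delta(\e)>0$ and $T=\sigma/50$.
For a function $r\ge0$ of $t$ put
\[
 U_r(x,t)=(\sgn x)\min\bigl\{\max\{|x|,r(t)\},\,1-\sqrt{2t/\sigma}\bigr\}.
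\]
There are $c,C>0$ and a continuous $r<1/4$ with $ct^{3/2}\le r(t)\le Ct^{3/2}$ for which the following holds.
Both $U_0$ and $U_r$ are limits in $C([0,T];L^2(\Omega))$ of solutions of \eqref{EKWC} whose initial data satisfy $|u_0^\e|\le1$, $u_0^\e\to x$ in $L^1(\Omega)$ and $E^\e(u_0^\e,v_0^\e)\to2$.
\end{thm}

The number $2$ is the value of the $\Gamma$-limit at $u_0(x)=x$, so both families of data are recovery sequences.
The function $U_0$ is the total variation flow, whereas $U_r$ has a jump for all $t\in(0,T]$.

Let us describe the proof of Theorem \ref{TMAIN}.
We do not show that $u^\e$ is piecewise constant.
Instead we estimate a relative energy after passing to the limit in the sense of measures.
Each interface has its own reference function, which is a function of $v_0^\e$ and $t$ alone.
The limit inequalities contain no space derivatives and can be restricted to Borel sets.
For this reason no construction near junctions is needed.
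The main difficulty is that the profile of $v$ has a corner at the jump of $u$.
A shift of the jump by $\gamma\e$ produces errors of order $|\gamma|$, while the relative energy controls only $\gamma^2$.
We cancel these errors by adding a suitable multiple of the difference of the profiles to the test function; see \eqref{EKEY}.

We now recall related work.
The static limit of $E^\e$ is studied in \cite{ABS,GOU,GOSU}; see also \cite{GKOS}.
Weak solutions for $\delta>0$ were constructed in \cite{SWY,MS,MSW}.
The closest result on the dynamics is \cite{GKKOSU}, from which we take the scaling, the kernel $m_a$ and the one-dimensional form of \eqref{ELIM}.
We know of no earlier convergence theorem in this scaling for $n\ge2$.
Our notion of well-prepared data is that of Sandier and Serfaty \cite{SS}.
Relative energies were used for the Allen--Cahn equation by Fischer, Laux and Simon \cite{FLS}, and our lower bounds use the blow-up method of Fonseca and M\"uller \cite{FM}.
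Inequality \eqref{ES} is analogous to the solvability conditions for capillary surfaces \cite{CF,Gi}, with $\xi_p^2$ in the role of the cosine of the contact angle.
Theorem \ref{TNUC} contrasts with the result of Colombo and Gobbino \cite{CG}, where a regularised Perona--Malik equation does converge to the total variation flow.

Some questions remain outside our results.
Condition \eqref{EWP} fixes $\xi_p(0)$, whereas the linear problem in \cite{GKKOSU} allows any initial value.
We do not identify the limit after $S$ has reached one.
This includes the case where the orientations of two neighbours cross without merging.
We also do not discuss the existence of solutions for $\delta=0$.

The rest of the paper has four sections.
Section \ref{S2} treats the limit system and the basic one-dimensional inequality.
Section \ref{S3} defines solutions and proves compactness.
Theorem \ref{TMAIN} is proved in Section \ref{S4}, and the other results in Section \ref{S5}.

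\section{The limit system and its profiles} \label{S2}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm.
On $H^1(\R)$ we set $Q(f,g)=\int(f'g'+a^2fg)\,dy$ and $Q(f)=\frac12Q(f,f)$.
The kernel $G(y,t)=(4\pi t)^{-1/2}e^{-a^2t-y^2/4t}$ satisfies
\begin{equation} \label{EG}
 G\le\frac{e^{-a|y|}}{\sqrt{4\pi t}},\qquad \int_0^\infty G\,dt=\frac{e^{-a|y|}}{2a},\qquad
 \int_0^\infty|G_y|\,dt=\frac{e^{-a|y|}}2\quad(y\ne0).
\end{equation}

Let $b$ be Lipschitz with $0\le b\le B$ and $b(0)>0$, and let $\xi(0)=a/(a+b(0))$.
We extend $b$ and $\xi$ to $t<0$ by their initial values and put $F=2b\xi$.
The Laplace transforms of $m_a$ and $G(0,\cdot)$ are $2(\sqrt{\lambda+a^2}-a)/\lambda$ and $1/(2\sqrt{\lambda+a^2})$; see \cite[Section 2]{GKKOSU}.
Since $F(0)+2a\xi(0)=2a$, equation \eqref{EFR} is therefore equivalent to
\begin{equation} \label{EV}
 \xi(t)=V(0,t),\qquad V(y,t):=1-\int_{-\infty}^tG(y,t-s)F(s)\,ds .
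\end{equation}
This linear Volterra equation has a unique solution.
Gronwall's inequality for difference quotients shows that it is locally Lipschitz.
The \emph{profile} $V$ satisfies $V(y,0)=1-(1-\xi(0))e^{-a|y|}$ and
\begin{equation} \label{EW1}
 (V_t,f)+Q(V-1,f)=-Ff(0),\qquad f\in H^1(\R).
\end{equation}
Comparison with the stationary profile for $b\equiv B$ gives $\xi\ge a/(a+B)$.
Hence $F\ge0$, the profile is even and strictly increasing in $|y|$, and
\begin{equation} \label{EB}
 \frac a{a+B}\le\xi\le V<1 .
\end{equation}
If $\tilde\xi$ corresponds to $\tilde b$ and $\tilde b(0)=b(0)$, Gronwall's inequality also gives
\begin{equation} \label{EST}
 |\xi-\tilde\xi|(t)\le C\int_0^t(t-s)^{-1/2}|b-\tilde b|(s)\,ds
\end{equation}
on bounded time intervals.

\begin{proof}[Proof of Lemma \ref{LLIM}]
Between merging times the signs in \eqref{ELIM} are constant.
By \eqref{EST} the contraction principle gives a unique solution up to the next merger.
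The function $\max_ih_i$ does not increase and $\min_ih_i$ does not decrease.
There are at most $N-1$ mergers, so the solution is global.

The first equation of \eqref{ELIM} says that $\ell_t$ vanishes on functions that are constant on clusters.
The same is then true of $\ell_t'=\partial_t\ell_t$.
By the Poincar\'e and trace inequalities in each grain, every $g\in BV(\Omega)$ differs from such a function by at most $CX_t(g)$ in all the spaces $L^1(\Omega_i)$ and $L^1(\partial\Omega_i)$.
Thus
\begin{equation} \label{EL}
 |\ell_t(g)|+|\ell_t'(g)|\le CX_t(g).
\end{equation}
So $S$ is finite, and it is Lipschitz on each bounded interval $[T_k,T_{k+1})$, where $T_0=0$, and locally Lipschitz after the last merger.
\end{proof}

Let $V_p$ be the profile of $\Gamma_p$ and put $\bar E(t)=\sum_p|\Gamma_p|\bigl(b_p\xi_p^2+Q(V_p-1)\bigr)$.
Then $\bar E(0)$ is the limit in \eqref{EWP}.
From \eqref{EW1} with $f=V_t$ and from $\ell_t(\bar u_t)=0$ we obtain
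\begin{equation} \label{EEN}
 \bar E'=-\sigma\|\bar u_t\|^2-\sum_p|\Gamma_p|\,\|\partial_tV_p\|^2 .
\end{equation}

In the rest of this section we fix $0\le t_0<t_1\le t_0+1$ such that $(t_0,t_1]$ contains no merging time, and put $\varpi(t)=(t-t_0)^{-1/2}$.
Constants may depend on $t_0$ and $t_1$.
We fix an interface and drop the index $p$.

\begin{lemma} \label{LREG}
For $t\in(t_0,t_1)$ and $y\ne0$,
\begin{gather*}
 |1-V|+|V_y|+|V_{yy}|+|V_t|+|V_{ty}|\le Ce^{-a|y|},\\
 |V_{tt}|+|V_{tyy}|\le C\varpi e^{-a|y|}.
\end{gather*}
The first bound holds on every bounded time interval.
Moreover, $V_{tt}$ is continuous in $y$, $V_y(0+,t)=F/2$, $V_{ty}(0+,t)=F'/2$, and
\begin{equation} \label{EW2}
 (V_{tt},f)+Q(V_t,f)=-F'f(0),\qquad f\in H^1(\R).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ELIM}, $b''$ is the sum of a bounded function and of Dirac masses at $T_0,T_1,\dots$.
Differentiating \eqref{EV} twice, we get $\xi''=-G(0,\cdot)*F''$ with $F''=2b''\xi+4b'\xi'+2b\xi''$.
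Gronwall's inequality yields $|\xi''(t)|\le C\sum_{T_k<t}(t-T_k)^{-1/2}$.
Now use $V_t=-G*F'$, $V_{tt}=-G*F''$, \eqref{EG}, and the equation $V_{yy}=V_t+a^2(V-1)$ for $y\ne0$.
\end{proof}

We turn to the main inequality.
Let $M\ge\max_i|h_i(0)|$, so that $\xi\ge\xi_{\min}:=a/(a+2M)$.
Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi=0$ near $0$ and $\chi=1$ on $[\xi_{\min}/2,1]$.
Put $\iota=1$ and $\omega=F'/F$ if the interface is open, and $\iota=\omega=0$ if it is closed.
In the open case $b$ is bounded away from zero on $[t_0,t_1]$.

Let $P\in1+H^1(\R)$ with $0\le P\le1$, let $\gamma\in\R$, and let $|J|\le2M$.
They represent a competing profile together with a jump of size $J$ located at $\gamma$.
We write
\[
 W=P-V,\qquad\lambda=P(\gamma),\qquad\zeta=\chi(P)(V_t+\omega W),
\]
and define, for parameters $\Lambda,\eta>0$,
\begin{align*}
 H_0&=\lambda^2|J|+Q(P-1)+(V_t,W)-Q(V-1)-\iota\xi^2J,\\
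 H&=H_0+\Lambda\|W\|^2+\iota\eta(J-b)^2,\\
 R_0&=(V_{tt},W)+(\zeta-V_t,V_t)+Q(P-1,\zeta)+2\lambda\zeta(\gamma)|J|,\\
 R&=R_0+\|V_t\|^2+\iota\bigl\{b'(\vartheta-\xi^2)-2\xi\xi'(J-b)\bigr\}.
\end{align*}
Here $\vartheta=\lambda^2$ if $J\ge b/2$, and $\vartheta\in[-1,1]$ is arbitrary otherwise.

\begin{lemma} \label{L1D}
For each $\eta\in(0,1)$ the following holds if $\Lambda$ and $C_*$ are large.
For all $t\in(t_0,t_1)$ and all $P,\gamma,J$,
\[
 R\le C_*\varpi H,\qquad
 H\ge\begin{cases}(\lambda-\xi)^2/C_*&\text{in the open case},\\(1-\eta)\xi^2|J|&\text{in the closed case}.\end{cases}
\]
\end{lemma}

\begin{proof}
By \eqref{EW1},
\begin{equation} \label{EH0}
 H_0=Q(W)-FW(0)+\lambda^2|J|-\iota\xi^2J .
\end{equation}
Lemma \ref{LREG} gives $|R|\le C\varpi(1+Q(W))$.
If $\|W\|_\infty\le\xi_{\min}/2$, then $\chi(P)=1$.
We then apply \eqref{EW1} with $f=V_t$ and with $f=W$, and \eqref{EW2} with $f=W$.
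Since $F'=\omega F$, we find
\begin{equation} \label{ER0}
 R_0+\|V_t\|^2=2\omega\bigl(Q(W)-FW(0)+\lambda^2|J|\bigr)+2\lambda Z(\gamma)|J|-F\xi',
\end{equation}
where $Z=V_t-\omega V$.
We distinguish four cases by means of two small numbers $r$ and $s\le\xi_{\min}/2$.
We fix first $r$ in Case 4, then $s$ in Cases 2 and 3, and finally $\Lambda$.

\emph{Case 1: $\|W\|_\infty\ge s$.}
Since $\|W\|_\infty^2\le\|W\|\|W'\|$, we have $\frac12Q(W)+\Lambda\|W\|^2\ge\sqrt\Lambda s^2$.
By \eqref{EH0}, $H\ge\frac12Q(W)+2M+1$ for large $\Lambda$.
All the assertions follow.

\emph{Case 2: $\|W\|_\infty<s$ and the interface is closed.}
Here $F=0$ and $\lambda\ge\xi-s$.
For small $s$ we get $H\ge\lambda^2|J|\ge(1-\eta)\xi^2|J|$.
By \eqref{ER0}, $R=2\lambda V_t(\gamma)|J|\le CH$.

\emph{Case 3: $\|W\|_\infty<s$, the interface is open, and $J<b/2$ or $|\gamma|\ge r$.}
By \eqref{EH0},
\[
 H\ge Q(W)-Cs+\bigl(V(\gamma)^2-\xi^2\bigr)|J|+\eta(J-b)^2 .
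\]
The sum of the last two terms has a positive lower bound independent of $s$.
So $H\ge Q(W)+c$ for small $s$, and the assertions follow.

\emph{Case 4: $\|W\|_\infty<s$, the interface is open, $J\ge b/2$ and $|\gamma|<r$.}
Put $V^\gamma=V(\cdot-\gamma)$ and $Y=P-V^\gamma$, so that $Y(\gamma)=\lambda-\xi$.
The translate of \eqref{EW1} gives
\[
 H_0=Q(Y)+(V_t-V_t^\gamma,P-1)+b(\lambda-\xi)^2+(\lambda^2-\xi^2)(J-b).
\]
Since $V$ and $V_t$ are even,
\[
 (V_t-V_t^\gamma,P-1)=(V_t-V_t^\gamma,W)+\tfrac12(V_t-V_t^\gamma,V-V^\gamma)\ge-C(\gamma^2+\|W\|^2).
\]
We also have
\begin{gather*}
 |\lambda^2-\xi^2||J-b|\le\frac2\eta(\lambda-\xi)^2+\frac\eta2(J-b)^2,\\
 (\lambda-\xi)^2\le\|Y\|\|Y'\|\le(\|W\|+C|\gamma|)\|Y'\|.
\end{gather*}
Therefore, with $C_\eta$ independent of $r$,
\begin{equation} \label{ECO1}
 H_0+\frac\eta2(J-b)^2\ge\frac14\|Y'\|^2+(\lambda-\xi)^2-C_\eta(\gamma^2+\|W\|^2).
\end{equation}

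We next use the corner of $V$ to control $\gamma$.
We may assume $\gamma\ge0$.
For small $r$ we have $V_y\ge F/4$ on $(0,2r)$.
Hence $Y-W=V-V^\gamma$ is at least $F\gamma/4$ on $(\gamma,\gamma+r)$ and at most $-F\gamma/4$ on $(-r,0)$.
Subtracting its averages over these intervals, we obtain
\[
 F\gamma/2\le\sqrt{3r}\,\|Y'\|+2r^{-1/2}\|W\|.
\]
We fix $r$ so small that $(C_\eta+1)\gamma^2\le\frac14\|Y'\|^2+C\|W\|^2$.
For large $\Lambda$, \eqref{ECO1} becomes
\begin{equation} \label{ECO2}
 H\ge\gamma^2+(\lambda-\xi)^2+\frac\eta2(J-b)^2+\|W\|^2 .
\end{equation}
In particular, $|H_0|\le CH$.

Finally, $Z(0)=\xi'-\omega\xi=-\xi b'/b$.
Thus \eqref{ER0} gives the identity
\begin{equation} \label{EKEY}
 R=2\omega H_0+2J\lambda\bigl(Z(\gamma)-Z(0)\bigr)+b'(\lambda-\xi)^2-\frac{2b'\xi}b(\lambda-\xi)(J-b).
\end{equation}
Our choice of $\omega$ makes $Z_y(0\pm)=\pm(F'-\omega F)/2$ vanish.
Hence $|Z(\gamma)-Z(0)|\le C\varpi\gamma^2$ by Lemma \ref{LREG}, and $R\le C\varpi H$ by \eqref{ECO2}.
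The assertions remain true when $\Lambda$ or $C_*$ is increased.
\end{proof}

\section{Weak solutions and compactness} \label{S3}

A function in $H^1(\Omega)\cap L^\infty(\Omega)$ is identified with its precise representative.
This is defined $\Hn$-a.e., so it can be integrated against $|Dg|$ for $g\in BV(\Omega)$.
If it is nonnegative, the resulting weighted total variation is lower semicontinuous in $g$ under $L^2$ convergence; see \cite{ADF} and \cite[Section 1]{MSW}.

Write $\beta=v^2+\delta$ and $A=(\alpha_w(v)+\delta)u_t$.
Following \cite{MS}, we consider pairs such that, for every $T$,
\[
 u\in H^1(0,T;L^2)\cap L^\infty(0,T;BV),\qquad v\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1),
\]
with $0\le v\le1$ and $|u|\le\|u(0)\|_\infty$.
Such a pair is a \emph{weak solution} if, for a.e.\ $t$,
\begin{gather}
 \int_\Omega\Bigl(\frac{v_t\varphi}\e+\e\nabla v\cdot\nabla\varphi+\frac{a^2}\e(v-1)\varphi\Bigr)dx+2\int_\Omega v\varphi\,d|Du|=0, \label{EWV}\\
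 \int_\Omega A(u-g)\,dx+\int_\Omega\beta\,d|Du|\le\int_\Omega\beta\,d|Dg| \label{EWU}
\end{gather}
for all $\varphi\in H^1\cap L^\infty$ and $g\in BV\cap L^\infty$.
It is a \emph{solution} if, in addition, $E(t)=E^\e(u(t),v(t))$ satisfies
\begin{equation} \label{EEI}
 E(t)+\int_0^t\!\!\int_\Omega\Bigl(\frac{v_t^2}\e+Au_t\Bigr)dx\,ds\le E(0)\quad\text{for a.e.}\ t .
\end{equation}

\begin{lemma} \label{LZ}
For a weak solution there is a vector field $z$ with $|z|\le\beta$, $\dv z=A$ and $z\cdot\nu=0$ on $\partial\Omega$.
For a.e.\ $t$, all $0\le\varphi\in H^1\cap L^\infty$ and all $g\in BV\cap L^\infty$,
\begin{equation} \label{EZ}
 -\int_\Omega g(\varphi A+z\cdot\nabla\varphi)\,dx\le\int_\Omega\varphi\beta\,d|Dg|,
\end{equation}
with equality if $g=u$.
\end{lemma}

\begin{proof}
Taking $g=0$ and $g=2u$ in \eqref{EWU}, we get $\int\beta\,d|Du|=-\int Au$.
Hence $|\int Ag|\le\int\beta\,d|Dg|$ for all $g$, and the Hahn--Banach theorem in $L^1(\Omega\times(0,T))^n$ provides $z$.
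For smooth $g$ the left-hand side of \eqref{EZ} equals $\int\varphi z\cdot\nabla g$.
For general $g$ we extend $g$ so that $|Dg|(\partial\Omega)=0$ and mollify.
For $g=u$, the inequalities for $\varphi$ and $\|\varphi\|_\infty-\varphi$ add up to an equality, so both are equalities.
\end{proof}

The existence part of the next lemma is essentially known \cite{SWY,MS}.
We include the argument to cover our assumptions.

\begin{lemma} \label{LEX}
Let $\delta>0$.
A weak solution exists for all $u(0)\in BV\cap L^\infty$ and $v(0)\in H^1$ with $0\le v(0)\le1$.
Every weak solution satisfies \eqref{EEI}.
\end{lemma}

\begin{proof}
For a time step $h$, let $u_{k+1}$ minimise $E^\e(\cdot,v_k)+\frac1{2h}\int(\alpha_w(v_k)+\delta)|\cdot-u_k|^2$.
Then let $v_{k+1}$ minimise $E^\e(u_{k+1},\cdot)+\frac1{2\e h}\|\cdot-v_k\|^2$.
Truncation gives the pointwise bounds.
Comparison with the previous step bounds the energy and the $L^2$ norms of the discrete time derivatives.
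So a subsequence of the interpolants $(u^h,v^h)$ converges in $L^2$, uniformly in time, to a pair $(u,v)$.

Suppose that $\varphi^h\ge0$ is uniformly bounded and converges weakly to $\varphi$ in $L^2(0,T;H^1)$.
Lemma \ref{LZ}, applied at each step to $\varphi^h/\beta^h$, gives
\[
 \iint\varphi^h\,d|Du^h|\,dt\le\iint\varphi^h\,d|Du|\,dt+C\|u^h-u\|_{L^2}.
\]
By Mazur's lemma and dominated convergence, the right-hand side tends to $\iint\varphi\,d|Du|\,dt$.
We apply this also to $|\varphi^h-\varphi|$ and use lower semicontinuity.
It follows that $\iint\varphi^h\,d|Du^h|\,dt\to\iint\varphi\,d|Du|\,dt$.
This allows us to pass to the limit in the discrete forms of \eqref{EWV} and \eqref{EWU}.

Now take any weak solution and a time $t$ at which \eqref{EWV} and \eqref{EZ} hold.
Put $\hat u=u(s)-u(t)$, $\hat v=v(s)-v(t)$ and $\varphi=\beta(s)/\beta(t)$.
By \eqref{EZ}, and by \eqref{EWV} tested with $\hat v$,
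\begin{align*}
 E(s)-E^\e(u(t),v(s))&\ge-\int\hat u\,(\varphi A+z\cdot\nabla\varphi)\,dx,\\
 E^\e(u(t),v(s))-E(t)&\ge-\frac1\e\int v_t\hat v\,dx+\frac\e2\|\nabla\hat v\|^2 .
\end{align*}
Since $|\varphi-1|\le C|\hat v|$ and $|\nabla\varphi|\le C(|\nabla\hat v|+|\hat v||\nabla v(t)|)$, we obtain
\[
 E(t)-E(s)\le\int\Bigl(A\hat u+\frac{v_t\hat v}\e\Bigr)dx+C\int|\hat u|\bigl(|\hat u|+|\hat v|(|u_t|+|\nabla v|)\bigr)dx .
\]
Take $s=(t-h)_+$, divide by $h$ and integrate in $t$.
As $h\to0$, $(\hat u,\hat v)/h\to-(u_t,v_t)$ in $L^2$, and $\hat u,\hat v\to0$ boundedly in measure.
So the last term disappears, and \eqref{EEI} holds at the Lebesgue points of $E$.
\end{proof}

From now on $(u^\e,v^\e)$ are solutions with well-prepared data, $T$ is finite, and we pass to subsequences freely.
We set
\[
 m^\e=\bigl((v^\e)^2+\delta\bigr)|Du^\e|,\qquad
 e^\e=m^\e+\Bigl(\frac\e2|\nabla v^\e|^2+\frac{a^2}{2\e}(v^\e-1)^2\Bigr)dx .
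\]
Their masses are bounded uniformly in time.
So $m^\e dt\rightharpoonup m_t\,dt$ and $e^\e dt\rightharpoonup e_t\,dt$, where $m_t$ and $e_t$ are measures on $\Ob$.
A subscript $t$ on a measure always denotes its time slice.

\begin{lemma} \label{LCOM}
Along a subsequence, $u^\e\to u$ and $v^\e\to1$ in $C([0,T];L^2)$, where $u\in H^1(0,T;L^2)\cap L^\infty(0,T;BV)$, and
\begin{equation} \label{EUT}
 \sqrt{\alpha_w(v^\e)+\delta}\;u^\e_t\rightharpoonup\sqrt\sigma\,u_t\quad\text{in}\ L^2.
\end{equation}
There is a field $z$ with $|z|\le1$, $\dv z=\sigma u_t$ and $z\cdot\nu=0$ on $\partial\Omega$.
If $\theta$ is its normal trace on $\Gamma$ and $J=[u]$, then
\begin{equation} \label{ETH}
 m_t\res\Gamma=\theta J\,\Hn\res\Gamma\quad\text{for a.e.}\ t.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EEI}, $\sup_t\|1-v^\e\|$ and $\|v_t^\e\|_{L^2}$ are $O(\sqrt\e)$.
For $\eta\in(0,1)$ take a smooth $\psi:[0,1]\to[0,1]$ with $\psi=0$ on $[0,\sqrt{1-\eta}]$ and $\psi=1$ near $1$.
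The product rule and Young's inequality give
\begin{equation} \label{EBULK}
 (1-\eta)\bigl|D(\psi(v^\e)u^\e)\bigr|\le e^\e+C_\eta\frac{(1-v^\e)^2}\e\,dx .
\end{equation}
Moreover, $\partial_t(\psi(v^\e)u^\e)=\psi(v^\e)u^\e_t+O(\sqrt\e)$ is bounded in $L^2$.
Hence $\psi(v^\e)u^\e$, and with it $u^\e$, has a convergent subsequence in $C([0,T];L^2)$.
The same identity gives \eqref{EUT}, because $v^\e\to1$ in measure.

Let $z$ be a weak$^*$ limit of the fields in Lemma \ref{LZ}.
The equality in \eqref{EZ} passes to the limit, so that
\[
 \int\varphi\,dm_t=-\int_\Omega u(\varphi\dv z+z\cdot\nabla\varphi)\,dx,\qquad\varphi\in C^1(\Ob).
\]
Anzellotti's Green formula \cite{An}, applied in each grain, states that for $g\in BV\cap L^\infty$
\begin{equation} \label{EGR}
 -\int_\Omega g(\varphi\dv z+z\cdot\nabla\varphi)\,dx=\sum_i\int_{\Omega_i}\varphi\,d(z,Dg)+\int_\Gamma\varphi\,\theta[g]\,d\Hn,
\end{equation}
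where $|(z,Dg)|\le|Dg|$ and $|\theta|\le1$.
This proves \eqref{ETH}.
\end{proof}

\section{Convergence} \label{S4}

We first reduce lower bounds on an interface to one dimension.
Fix $p$ and a time $t$, and abbreviate $v=v^\e(t)$, $v_0=v_0^\e$ and $V_0=V_p(\cdot,0)$.
We consider measures
\[
 Y^\e=\Bigl(\e A_0|\nabla v|^2+\e A_1\nabla v\cdot\nabla v_0+\frac B\e\Bigr)dx+(\Theta v^2+\tilde\Theta\delta)|Du^\e(t)|,
\]
whose coefficients are bounded functions of $(v,v_0)\in[0,1]^2$.
We call $Y^\e$ \emph{admissible} if
\begin{itemize}
\item $A_0$, $B$, $\Theta$, $\tilde\Theta$ are continuous, and $A_1(\lambda,\mu)$ is continuous for $\xi_p(0)<\mu<1$;
\item $A_0\ge c>0$ and $\Theta,\tilde\Theta\ge0$;
\item $c(1-\lambda)^2\le B(\lambda,1)\le C(1-\lambda)^2$;
\item $|B(\lambda,\mu)-B(\lambda,1)|\le C(1-\mu)(2-\lambda-\mu)$.
\end{itemize}
Its one-dimensional counterpart, with coefficients evaluated at $(P,V_0)$, is
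\[
 Y[P,\gamma,J]=\int_\R\bigl(A_0P'^2+A_1P'V_0'+B\bigr)dy+\Theta\bigl(P(\gamma),V_0(\gamma)\bigr)P(\gamma)^2|J| .
\]

\begin{lemma} \label{LSL}
\textup{(i)} We have $e^\e(0)\rightharpoonup e^{\mathrm{in}}:=\sum_pK(b_p(0))\Hn\res\Gamma_p$.

\textup{(ii)} Let $Y^\e$ be admissible.
Let $Y$ be a finite signed measure with $\int\varphi\,dY\ge\liminf\int\varphi\,dY^\e$ for all $0\le\varphi\in C(\Ob)$.
Then
\[
 Y\res\Gamma_p\ge\Bigl(\inf_{P,\gamma}Y[P,\gamma,J(x,t)]\Bigr)\Hn\res\Gamma_p,
\]
where $P\in1+H^1(\R)$, $0\le P\le1$ and $\gamma\in\R$.
\end{lemma}

\begin{proof}
For the moment let $e^{\mathrm{in}}$ be any limit of $e^\e(0)$; for (i) we may take $Y^\e=e^\e(0)$.
If $C_0$ is large, the gradient part of $\tilde Y^\e=Y^\e+C_0e^\e(0)$ is a positive definite quadratic form, and $\tilde Y^\e\ge c(\e|\nabla v|^2+(1-v)^2/\e)\,dx$.
Thus $\tilde Y=Y+C_0e^{\mathrm{in}}\ge0$.
Once (i) is known, the singular part of $Y$ on $\Gamma_p$ is therefore nonnegative.
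So it suffices to estimate densities with respect to $\Hn\res\Gamma_p$.

At a.e.\ $x_0\in\Gamma_p$ there is a normal $\nu$, the functions $u(t)$ and $\bar u(0)$ have one-sided traces, and $\tilde Y$ and $e^{\mathrm{in}}$ have finite densities $\tilde y$ and $k_0$.
Consider cubes with centre $x_0$ and an axis parallel to $\nu$.
A diagonal argument gives side lengths $r_k\to0$ and $\e_k\to0$ with the following properties.
The masses of $\tilde Y^{\e_k}$ and $e^{\e_k}(0)$ in the $k$th cube are at most $(\tilde y+o(1))r_k^{n-1}$ and $(k_0+o(1))r_k^{n-1}$.
After rescaling to the unit cube, $u^{\e_k}(t)$ and $u_0^{\e_k}$ converge in $L^1$ to the respective traces on each half, and $v,v_0\to1$ in $L^1$.
For a subsequence, these convergences hold a.e.\ on two fixed cross sections, one in each half.

For $x'$ in the unit $(n-1)$-cube, take the segment in direction $\nu$ joining these cross sections.
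Let $\tilde Y_k(x')$ and $e_k(x')$ be the integrals over this segment, in which only derivatives in direction $\nu$ are kept.
By the slicing theorem for Sobolev and $BV$ functions \cite[Section 3.11]{AFP},
\begin{equation} \label{ESLI}
 \int\tilde Y_k\,dx'\le\tilde y+o(1),\qquad\int e_k\,dx'\le k_0+o(1).
\end{equation}
Let $P_k$ and $P_k^0$ be the restrictions of $v$ and $v_0$ to the segment, as functions of $y=x\cdot\nu/\e_k$.
For a.e.\ $x'$ their end values tend to $1$.
So we can extend them to $\R$ by exponentials, changing the integrals by $o(1)$.
We translate both by the same amount, so that $P_k^0$ has its minimum at $0$.
The variation of $u_0^{\e_k}$ on the segment is at least $b-o(1)$, where $b=b_p(0)$.
Hence
\begin{equation} \label{EINI}
 e_k+o(1)\ge Q(P_k^0-1)+bP_k^0(0)^2=K(b)+Q(P_k^0-V_0)+b\bigl(P_k^0(0)-V_0(0)\bigr)^2 .
\end{equation}
Fatou's lemma gives $k_0\ge K(b)$.
Since \eqref{EWP} prescribes the total mass of $e^{\mathrm{in}}$, (i) follows.

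Now $k_0=K(b)$, so \eqref{ESLI} and \eqref{EINI} imply $e_k\to K(b)$ in $L^1$.
By Fatou's lemma there are a point $x'$ and a subsequence with $e_k(x')\to K(b)$ and $\lim\tilde Y_k(x')\le\tilde y$.
For this $x'$, $P_k^0-V_0\to0$ in $H^1(\R)$ by \eqref{EINI}, and $P_k-1$ is bounded in $H^1(\R)$.
We may therefore replace $P_k^0$ by $V_0$ in the terms coming from $Y^\e$, with an error $o(1)$.
For $A_0$ and $\Theta$ this follows from uniform continuity.
For $A_1$ it follows from dominated convergence.
For $B$ we use uniform continuity on bounded intervals and the last admissibility condition outside them.
The variation of $u^{\e_k}(t)$ on the segment is at least $|J|-o(1)$.
Choosing $\gamma_k$ as a minimum point of $\Theta P_k^2$ on the segment, we obtain
\[
 \tilde y\ge Y[P_k,\gamma_k,J]+C_0K(b)-o(1).
\]
This proves (ii).
\end{proof}

Suppose that $Y^\e(t)\,dt\rightharpoonup Y_t\,dt$ and that the masses of $Y^\e(t)$ have an integrable bound.
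Then Fatou's lemma, applied to a countable dense set of $\varphi$, shows that $Y_t$ satisfies the hypothesis of (ii) for a.e.\ $t$.

We next introduce the reference functions.
Define $\Phi_p$ on $[0,1]\times[0,T]$ by
\[
 \Phi_p(V_p(y,0),t)=V_p(y,t),\qquad\Phi_p(\mu,t)=\xi_p(t)\ \text{for}\ \mu\le\xi_p(0),\qquad\Phi_p(1,t)=1.
\]
By Lemma \ref{LREG}, $\Phi_p$ and $\partial_t\Phi_p$ are uniformly Lipschitz in $\mu$.
Moreover, $|1-\Phi_p|+|\partial_t\Phi_p|\le C(1-\mu)$, and $|\partial_t^2\Phi_p|\le C\varpi(1-\mu)$ on the intervals of that lemma.
We add an index $p=0$ for the bulk, with $\Gamma_0=\Ob\setminus\Gamma$ and $\Phi_0=1$.
For each $p$ we set, on the whole of $\Omega$,
\[
 \bar v=\Phi_p(v_0^\e,t),\quad w=v^\e-\bar v,\quad
 D^{p,\e}=\frac{w^2}\e dx,\quad L^{p,\e}=\frac{\bar v_tw}\e dx,\quad N^{p,\e}=\frac{w_t^2}\e dx\,dt .
\]
These measures are bounded by \eqref{EEI}.
We denote their limits by $D^p_t$, $L_t^p$ and $N^p$.
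Note that $N^0$ is the limit of $\e^{-1}(v_t^\e)^2dx\,dt$.
The triangle inequality in weighted $L^2$ spaces and the Arzel\`a--Ascoli theorem show that $D_t^p$ is defined for every $t$ and that
\begin{equation} \label{ED}
 \bigl|D_t^p(\Gamma_p)^{1/2}-D_s^p(\Gamma_p)^{1/2}\bigr|^2\le(t-s)N^p(\Gamma_p\times[s,t]),\qquad
 |L_t^p|(\Gamma_p)^2\le CD_t^p(\Gamma_p).
\end{equation}
Here and below, an inequality proved for nonnegative smooth weights in $x$ extends to Borel sets by approximation.
We put $\mathcal D(t)=\sum_pD_t^p(\Gamma_p)$, including $p=0$.

\begin{proof}[Proof of Theorem \ref{TMAIN}]
It suffices to identify the limit along any subsequence chosen as above.
Put
\[
 \mathcal E(t)=N^0(\Ob\times[0,t])+\sigma\int_0^t\|u_t\|^2ds-\bigl(\bar E(0)-\bar E(t)\bigr).
\]
This is the excess of dissipation over that of the limit system.
By \eqref{EEI}, \eqref{EWP} and \eqref{EUT},
\begin{equation} \label{ELE}
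 e_t(\Ob)-\bar E(t)+\mathcal E(t)\le0\quad\text{for a.e.}\ t.
\end{equation}
We shall show that
\begin{equation} \label{EP}
 u(t)=\bar u(t),\qquad\mathcal D(t)=0,\qquad\mathcal E(t)\ge0
\end{equation}
for all $t\in[0,T]$.

\emph{Step 1: the initial time.}
Lemma \ref{LSL} (i) gives $D_0^0(\Gamma_0)=0$.
For $p\ne0$ we apply Lemma \ref{LSL} (ii) at $t=0$ to $Y^\e=e^\e(0)-\e^{-1}(\xi_p(0)-v_0^\e)_+^2dx$.
Its counterpart is $Q(P-1)+b_p(0)P(\gamma)^2\ge K(b_p(0))$.
So $e^{\mathrm{in}}-D_0^p\ge e^{\mathrm{in}}$ on $\Gamma_p$, and \eqref{EP} holds at $t=0$.

Property \eqref{EP} is preserved under limits from the left.
We may thus assume it on $[0,t_0]$ with $t_0<T$, and need only extend it to a slightly longer interval.
Choose $t_1<T$ as in Section \ref{S2} such that $S\le S_1<1$ on $[t_0,t_1]$.

\emph{Step 2: dissipation of $v$.}
Fix $p\ne0$ and omit $\e$ from $u^\e,v^\e$ in this step.
Put $\zeta=\chi(v)(\bar v_t+\omega w)$ and
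\[
 R^{p,\e}=\Bigl(\frac{\bar v_{tt}w+(\zeta-\bar v_t)\bar v_t+a^2(v-1)\zeta}\e+\e\nabla v\cdot\nabla\zeta\Bigr)dx+2v\zeta|Du| .
\]
Since $\chi$ vanishes near $0$, we have $|R^{p,\e}|\le C\varpi(e^\e+e^\e(0))$.
Let $R_t^p\,dt$ be its limit on $(t_0,t_1)$.
We have the identity
\[
 v_t^2=w_t^2+\partial_t(\bar v_tw)-\bar v_{tt}w+\zeta v_t-(\zeta-\bar v_t)(\bar v_t+w_t).
\]
Multiply it by $\varphi/\e$, where $0\le\varphi\in C^1(\Ob)$, and express the term $\zeta v_t$ by \eqref{EWV} tested with $\varphi\zeta$.
The term $\e\int\zeta\nabla v\cdot\nabla\varphi$ is $O(\sqrt\e)$.
Moreover, $|\zeta-\bar v_t|\le C|w|$, because $\bar v\ge\xi_{\min}$.
Hence, in the limit,
\begin{equation} \label{EDV}
 N^0\ge\tfrac12N^p+\partial_tL^p-R^p-CD^p\quad\text{in}\ \Ob\times(t_0,t_1).
\end{equation}
This inequality contains no space derivative, and we restrict it to $\Gamma_p$.
It is trivially true for $p=0$, with $L^0=R^0=0$.

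\emph{Step 3: dissipation of $u$.}
Let $\Gamma^+$ be the union of the open interfaces.
By \eqref{EGR}, $\sigma(\bar u_t,u_t)=-\int_{\Gamma^+}\theta b'$.
From $\ell_t(\bar u_t)=0$ and $\ell'_t(\bar u)=0$ we get
\[
 \sigma\|\bar u_t\|^2=-\int_{\Gamma^+}\xi^2b',\qquad
 \sigma(\bar u_{tt},u-\bar u)=\ell_t'(u)-\int_{\Gamma^+}2\xi\xi'(J-b).
\]
Therefore
\begin{multline} \label{EDU}
 \sigma\|u_t\|^2-\sigma\|\bar u_t\|^2=\sigma\|u_t-\bar u_t\|^2+\sigma\frac d{dt}(\bar u_t,u-\bar u)-\ell_t'(u)\\
 -\int_{\Gamma^+}\bigl\{b'(\theta-\xi^2)-2\xi\xi'(J-b)\bigr\}\,d\Hn .
\end{multline}

\emph{Step 4: the relative energy.}
The trace inequality for $(u-h_i)^2$ in each grain gives
\begin{equation} \label{ETR}
 \int_{\Gamma^+}(J-b)^2d\Hn\le C_1\bigl(X_t(u)+\|u-\bar u\|^2\bigr).
\end{equation}
Fix $\eta>0$ so small that $\kappa:=1-(S_1+\eta C_1)/(1-\eta)>0$.
Take $\Lambda$ and $C_*$ from Lemma \ref{L1D}, with $\Lambda$ larger than the constant in \eqref{EBULK}.
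Define $\mathbf H^0_t=(e_t+\Lambda D_t^0)\res\Gamma_0$, and for $p\ne0$ define measures on $\Gamma_p$ by
\begin{align*}
 \mathbf H_t^p&=e_t+L_t^p+\Lambda D_t^p+\bigl\{-Q(V-1)-\iota\xi^2J+\iota\eta(J-b)^2\bigr\}\Hn,\\
 \mathbf R_t^p&=R_t^p+\bigl\{\|V_t\|^2+\iota b'(\theta-\xi^2)-2\iota\xi\xi'(J-b)\bigr\}\Hn .
\end{align*}
The measure $e^\e+L^{p,\e}+\Lambda D^{p,\e}$ is admissible.
After adding the first braces, its counterpart is the quantity $H$ of Lemma \ref{L1D}.
So Lemma \ref{LSL} gives $\mathbf H_t^p\ge0$ on open interfaces and $\mathbf H_t^p\ge(1-\eta)\xi^2|J|\Hn$ on closed ones.
By \eqref{EBULK}, $\mathbf H_t^0\ge(1-\eta)|Du|\res(\Omega\setminus\Gamma)$.
Thus $\mathbf H(t):=\sum_p\mathbf H^p_t(\Gamma_p)$, including $p=0$, satisfies
\begin{equation} \label{EHX}
 \mathbf H(t)\ge(1-\eta)X_t(u)\quad\text{for a.e.}\ t.
\end{equation}

We claim that, after increasing $C_*$,
\begin{equation} \label{ERH}
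 \mathbf R_t^p\le C_*\varpi\,\mathbf H_t^p\quad\text{for a.e.}\ t.
\end{equation}
For $q$ in a fixed bounded interval and large $C_*$, the measure
\[
 C_*\varpi\bigl(e^\e+L^{p,\e}+\Lambda D^{p,\e}\bigr)-R^{p,\e}-qm^\e
\]
is admissible.
The counterparts of $R^{p,\e}$ and $m^\e$ are $R_0$ and $\lambda^2|J|$.
The choice $q=0$ in Lemma \ref{LSL} proves \eqref{ERH} for the singular parts.
For the densities, the resulting inequalities hold at a.e.\ $(x,t)$ for all rational $q$, and so for all $q$ by continuity.
If the interface is open and $J\ge b/2$, we take $q=b'/J$.
By \eqref{ETH} the density of $qm_t$ is then $b'\theta$, and its counterpart is $b'\lambda^2$.
In the other cases we take $q=0$ and $\vartheta=\theta$.
Lemma \ref{L1D} now gives \eqref{ERH}.

\emph{Step 5: Gronwall's inequality.}
Put
\[
 I(t)=\frac12\sum_pN^p(\Gamma_p\times(t_0,t])+\sigma\int_{t_0}^t\|u_t-\bar u_t\|^2ds .
\]
By \eqref{ED} and \eqref{EP} at $t_0$, we have $L_t^p(\Gamma_p)\to0$ as $t\downarrow t_0$, and
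\begin{equation} \label{EDI}
 \mathcal D(t)+\|u-\bar u\|^2(t)\le C(t-t_0)I(t).
\end{equation}
We integrate \eqref{EDV} over $\Gamma_p\times(t_0,t)$, sum over $p$, and add the integral of \eqref{EDU}.
Using \eqref{EEN}, \eqref{EL}, \eqref{EHX} and \eqref{ERH}, we find for a.e.\ $t$
\begin{equation} \label{EEE}
 \mathcal E(t)-\mathcal E(t_0)\ge I(t)+\sum_pL_t^p(\Gamma_p)+\sigma(\bar u_t,u-\bar u)-C\int_{t_0}^t\varpi(\mathbf H+\mathcal D)\,ds .
\end{equation}
Since $\ell_t(\bar u)=0$, we have $\sigma(\bar u_t,u-\bar u)=\ell_t(u)-\int_{\Gamma^+}\xi^2(J-b)$.
Hence
\begin{equation} \label{ECOE}
\begin{aligned}
 &e_t(\Ob)-\bar E(t)+\sum_pL_t^p(\Gamma_p)+\sigma(\bar u_t,u-\bar u)\\
 &\qquad=\mathbf H+\ell_t(u)-\Lambda\mathcal D-\eta\int_{\Gamma^+}(J-b)^2d\Hn
 \ge\kappa\mathbf H-\Lambda\mathcal D-\|u-\bar u\|^2
\end{aligned}
\end{equation}
by \eqref{ES}, \eqref{ETR} and \eqref{EHX}.
This is the only place where $S<1$ is used.
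Combining \eqref{ELE}, \eqref{EDI}, \eqref{EEE}, \eqref{ECOE} and $\mathcal E(t_0)\ge0$, we arrive at
\[
 \kappa\mathbf H(t)+I(t)\le C(t-t_0)I(t)+C\int_{t_0}^t\varpi(\mathbf H+I)\,ds .
\]
The function $\mathbf H+I$ is bounded and $\varpi$ is integrable.
So $\mathbf H=I=0$ a.e.\ on some interval to the right of $t_0$.
By \eqref{EDI} and \eqref{EEE}, property \eqref{EP} holds there.
Thus \eqref{EP} holds on $[0,T]$.

\emph{Step 6: the order parameter.}
By \eqref{EP}, \eqref{ELE} and the equality in \eqref{ECOE}, all the measures $\mathbf H^p_t$ vanish for a.e.\ $t<T$.
In particular, $m_t(\Gamma_0)=0$, and by \eqref{ETH} $m_t$ is concentrated on open interfaces and absolutely continuous there.
It suffices to treat $f\in C^1[0,1]$.
On an open interface we apply Lemma \ref{LSL} to
\[
 k\bigl(e^\e+L^{p,\e}+\Lambda D^{p,\e}\bigr)\pm f(v^\e)m^\e
\]
with a large integer $k$.
Since $J=b$, Lemma \ref{L1D} gives
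\[
 kH\pm\bigl(f(\lambda)\lambda^2-f(\xi)\xi^2\bigr)b\ge\frac k{C_*}(\lambda-\xi)^2-C|\lambda-\xi|\ge-\frac Ck .
\]
So the density of the limit of $f(v^\e)m^\e$ differs from $f(\xi)\xi^2b$ by at most $C/k$.
Letting $k\to\infty$, we obtain \eqref{EXI}.
\end{proof}

\section{Facet splitting and creation of a grain boundary} \label{S5}

\begin{proof}[Proof of Theorem \ref{TSPLIT}]
Limit points exist by Lemma \ref{LCOM}.
Before $T_1$ all interfaces are open.
So if $u(t)$ is constant on each grain, then $X_t(u)=\ell_t(u)=0$.
Inequality \eqref{ECOE} then holds with $\kappa=1$ for any $\eta\le1/C_1$, whatever the value of $S$.
The proof of Theorem \ref{TMAIN} gives $u=\bar u$ and \eqref{EXI}.
By \eqref{ETH}, $\theta=\xi^2$.
Now \eqref{EGR} with $\varphi=1$ yields, for a.e.\ $t$,
\[
 |\ell_t(g)|=\Bigl|\sum_i(z,Dg)(\Omega_i)\Bigr|\le X_t(g),\qquad g\in BV\cap L^\infty .
\]
By truncation and right continuity, $S\le1$ on $[0,T)$.
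\end{proof}

\begin{proof}[Proof of Corollary \ref{CEX}]
(i) By symmetry all $\xi_p$ coincide, and $\sigma\bar u_t=-n\xi^2$ in $(0,1)^n$.
We take $\bar z=\xi^2(1-x_1,\dots,1-x_n)$ there and extend it by symmetry.
Then \eqref{ECAL} gives $S\le\sqrt n\,\xi^2$.
Let $g$ be the characteristic function of $\{x\in(0,1)^n\mid x_1+\dots+x_n<r\}$.
We have
\[
 \ell_t(g)=\frac{n\xi^2r^{n-1}}{(n-1)!}+O(r^n),\qquad X_t(g)=\frac{\sqrt n\,r^{n-1}}{(n-1)!}.
\]
Letting $r\to0$, we get $S=\sqrt n\,\xi^2$.
From $T_1$ on there is a single cluster, so $S=0$.
Since $\xi(0)=a/(a+b_0)$, Theorems \ref{TMAIN} and \ref{TSPLIT} give the assertions.

(ii) Let the radii be $r_1<r_2$.
Before the merger the radial field in \eqref{ECAL} has length $\xi^2|x|/r_1$ for $|x|<r_1$, and $\xi^2(r_1/|x|)^{n-1}(r_2^n-|x|^n)/(r_2^n-r_1^n)$ for $|x|>r_1$.
So $S\le\xi^2<1$.
After the merger $S=0$.
\end{proof}

To prove Theorem \ref{TNUC} we approximate $x$ by staircases.
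The point is that a large cluster absorbs the small steps faster than a disturbance can travel along them.

\begin{proof}[Proof of Theorem \ref{TNUC}]
Let $1/d$ be a large integer and let $\rho\in[0,1/10]$ be a multiple of $d$.
We keep $\rho$ fixed while $d\to0$, and until Step 4 constants may depend on $\rho$.
Let $\bar u(\cdot,0)$ be the odd function which equals $\max\{(j+\frac12)d,\rho-\frac d2\}$ on $(jd,(j+1)d)$ for $j\ge0$.
If $\rho>0$, it has a \emph{central} jump $2\rho-d$ at the origin.
All other jumps equal $d$, and we call their interfaces \emph{small}.
The solution of \eqref{ELIM} is odd by uniqueness.

We call a cluster \emph{large} if it touches $\pm1$ or the central jump, and a \emph{cell} otherwise.
A small open interface next to a large cluster is a \emph{front}.
For a cell or a small open interface $j$, let $n_j(t)$ be the number of cells between it and the nearest large cluster.

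\emph{Step 1: the cells hardly move.}
Suppose that up to some time $\bar t\le T$ no two cells have merged, no row of cells has been exhausted, and
\begin{equation} \label{EBS}
 |h_j'|\le d^{1/4}2^{-n_j}\ \text{on cells},\qquad b_j\le2d\ \text{on small interfaces}.
\end{equation}
By \eqref{EB}, $\xi_j\ge1-Cd$ on small interfaces.
The contribution of $s<0$ in \eqref{EV} shows that $\xi\le1-c$ at the central jump.
So by \eqref{ELIM} the value of each large cluster moves towards that of the neighbouring cell with speed at least $c$.
By \eqref{EBS} the jump at each front decreases, and it vanishes within time $Cd$.
Hence
\[
 n_j(s)\ge n_j(t)+\frac{t-s}{Cd}-1\quad\text{for}\quad s\le t .
\]
Integrating \eqref{EBS}, we see that a cell has moved by at most $Cd^{5/4}2^{-n_j(t)}$.
Thus $|b_j-d|\le d\,2^{-n_j}$ on all small open interfaces.
Put $\xi_*=a/(a+d)$.
Estimate \eqref{EST} with $\tilde b\equiv d$ gives
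\begin{equation} \label{EXS}
 |\xi_j(t)-\xi_*|\le Cd\int_0^t(t-s)^{-1/2}2^{-n_j(s)}ds\le Cd^{3/2}2^{-n_j(t)} .
\end{equation}
By \eqref{ELIM}, $|h_j'|\le Cd^{1/2}2^{-n_j}$ on cells.
So $|b_j-d|\le Cd^{3/2}$ between two cells, and $b_j\le d+Cd^{3/2}$ on all small interfaces.
For small $d$ this improves \eqref{EBS} and keeps the cells apart.

\emph{Step 2: the large clusters.}
Let $1-l(t)$ be the value of the cluster touching $1$.
For $\rho>0$ let $r(t)$ be the value of the cluster to the right of the origin, and let $\xi$ belong to the central jump.
By Step 1 the lengths of these clusters are $l+O(d)$ and $r+O(d)$, and $l$ and $r$ increase.
Integrating \eqref{ELIM}, we obtain
\begin{equation} \label{ERL}
 \frac\sigma2l(t)^2=t+O(d),\qquad\frac\sigma2\bigl(r(t)^2-\rho^2\bigr)=\int_0^t(1-\xi^2)\,ds+O(d).
\end{equation}
As $T=\sigma/50$, both lengths stay below $1/4$, so no row of cells is exhausted.
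By continuation, the conclusions of Steps 1 and 2 hold on $[0,T]$ for small $d$.

\emph{Step 3: $S<1$.}
Let $\bar z$ be continuous and affine on each cluster, with $\bar z(\pm1)=0$ and $\bar z=\xi_j^2$ at open interfaces.
Then $\bar z_x=\sigma\bar u_t$ and $0\le\bar z<1$.
A closed interface $j$ lies inside a large cluster, at distance at least $d$ from the front.
In that cluster $\bar z$ decreases away from the front with slope at least $c$.
So \eqref{EXS} gives $\bar z\le\xi_*^2+Cd^{3/2}-cd$ at $j$.
On the other hand, \eqref{EB} with $B=d+Cd^{3/2}$ gives $\xi_j^2\ge\xi_*^2-Cd^{3/2}$.
By \eqref{ECAL}, $S<1$ on $[0,T]$ for small $d$.
Theorem \ref{TMAIN} thus applies to each of these staircases.

\emph{Step 4: passage to the limit.}
If $\rho=0$, Steps 1 and 2 show that $\bar u\to U_0$ uniformly as $d\to0$.
Let $\rho>0$.
By \eqref{EV} the functions $\xi$ are uniformly H\"older continuous.
Hence, by \eqref{ERL}, a subsequence of $(r,\xi)$ converges uniformly to some $(r_\rho,\xi_\rho)$, and $\bar u\to U_{r_\rho}$.
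By \eqref{EV} and \eqref{EB}, $1-\xi_\rho(t)\ge c\int_0^t(t-s)^{-1/2}r_\rho(s)\,ds$.
Therefore
\[
 r_\rho(t)^2\ge\rho^2+c_0\int_0^t(t-s)^{1/2}r_\rho(s)\,ds
\]
with $c_0>0$ independent of $\rho$.
Put $c_1=c_0\int_0^1(1-s)^{1/2}s^{3/2}ds$.
If $r_\rho(s)\ge c_1s^{3/2}$ on $[0,t]$, then $r_\rho(t)^2\ge\rho^2+c_1^2t^3$.
So $r_\rho(t)>c_1t^{3/2}$ on all of $[0,T]$.

By the same compactness, $(r_\rho,\xi_\rho)$ converges uniformly to some $(r,\xi)$ along a sequence $\rho\to0$.
The limit satisfies $c_1t^{3/2}\le r(t)\le1/5$ and
\[
 \frac\sigma2r(t)^2=\int_0^t(1-\xi^2)\,ds,\qquad1-\xi(t)=4\int_0^tG(0,t-s)r(s)\xi(s)\,ds .
\]
Since $r$ is nondecreasing, these equations give $r(t)^2\le Ct^{3/2}r(t)$, which is the upper bound.

As $d\to0$ and $\rho\to0$, the initial staircases converge uniformly to $x$, and $\sum_pK(b_p(0))\to2$.
For each staircase we take well-prepared data and a solution given by Lemma \ref{LEX}.
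By Step 3 these solutions converge to the corresponding $\bar u$ as $\e\to0$.
A diagonal choice of $(d,\rho)$ in terms of $\e$ produces one family converging to $U_0$ and another converging to $U_r$.
\end{proof}

\end{document}
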